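\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}
\newtheorem{algorithm}{Algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\EN}{\mathbb{E}_N}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\nn}{\mathfrak{n}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\rk}{rk}

\title{\bf A Half-Panel Wild Bootstrap for Dynamic Panels\\ with Common Correlated Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
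We construct a wild bootstrap that reproduces the distribution of the pooled common correlated effects estimator, with all its bias and variance components, when the regressors are weakly exogenous and their law of motion is unspecified. It draws one sign per unit and reverses that sign at mid-sample. It allows more averages than factors, and is consistent for $T^{1/3}\ll N\ll T^{3}$ under stationarity and for $T^{1/2}\ll N\ll T^{2}$ under time-varying heteroskedasticity. The condition $N\ll T^3$ is necessary under our assumptions. In the ARX(1) model with fewer factors than observables, consistency holds outside a null set of parameters, and no procedure is consistent under the rank condition alone.
\end{abstract}

\section{Introduction}

The pooled common correlated effects (CCEP) estimator of Pesaran (2006) removes unobserved factors from a panel regression by projecting on cross-sectional averages. In a dynamic panel with $N$ units and $T$ periods it has a Nickell bias of order $1/T$ and a bias of order $1/N$ due to the noise in the averages. It also has an extra variance term, caused by factors that drive the regressors but are not spanned by the averages; see De Vos and Everaert (2021), Juodis, Karabiyik and Westerlund (2021) and Juodis (2022).

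Juodis, Stauskas and Tromp (2026), henceforth JST, ask whether the bootstrap can reproduce these features. They study the recursive-design wild bootstrap of Gon\c{c}alves and Kaffo (2015) and prove it valid in the pure autoregression. With further regressors held fixed, they show that it misses part of each bias and part of the variance. Their analysis assumes homoskedasticity, $N/T\to\kappa\in(0,\infty)$, and a number of factors $R$ equal to the number of observed variables $K$. They leave the case $R<K$ open.

Other methods deal with parts of the problem. De Vos and Stauskas (2024) show that resampling units reproduces the $1/N$ bias of CCEP in static panels when $T/N$ is bounded. Higgins and Jochmans (2025) reproduce the Nickell bias of the within-group estimator under unspecified feedback by resampling blocks of periods, when $N/T$ is bounded. Gong and Kim (2026) reproduce both biases of the least squares estimator with interactive effects by a block wild bootstrap, assuming strict exogeneity and $N/T\to\kappa$. Higgins (2026) obtains jackknife $t$-statistics from an assumed expansion of the estimator, again for $N/T\to\kappa$.

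Our first result is that a simple scheme, with no model for the regressors and no block length, reproduces the whole distribution of CCEP. It therefore removes the bias and variance discrepancies in Theorem 2 of JST. It also covers heteroskedasticity, serially correlated errors, redundant averages, and sample sizes for which the scaled bias diverges. In the ARX(1) model of JST it is valid for $R=K$, and for $R<K$ outside a null set of parameters.

One would like validity for all $R\le K$ and all $N,T\to\infty$. Our second result shows that both wishes fail, for every procedure. For each procedure there is a fixed Gaussian ARX(1) model with $R=1$, $K=2$ and $N=T$ in which it is inconsistent. And no procedure is consistent throughout our class of models unless $N/T^3\to0$.

Section 2 describes the model. Section 3 gives the algorithm and the results, Section 4 their practical implications, and Section 5 concludes. All proofs are in the Appendix.

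\section{Dynamic regression with common factors}

\subsection{The model}
For $i\le N$ and $t\le T$ let $y_{it}=\delta_0'w_{it}+\gamma_i'f_t+\varepsilon_{it}$, where $w_{it}\in\RR^K$ may contain lags of $y_{it}$. The vector $d_{it}\in\RR^m$ collects the variables to be averaged. It contains $y_{it}=e_1'd_{it}$ and $w_{it}=S'd_{it}$, where $S$ is a selection matrix, and possibly further lags or a constant. We assume
\begin{equation}
d_{it}=C_i'q_t+v_{it},
\end{equation}
with nonrandom loadings $C_i$, a common vector $q_t$ of fixed dimension, and idiosyncratic parts $v_{it}$. With $a=e_1-S\delta_0$ we have $\gamma_i'f_t=(C_ia)'q_t$ and $\varepsilon_{it}=a'v_{it}$. Put $u_{it}=S'v_{it}$.

The leading example is the ARX(1) model of JST,
\begin{equation}\label{arx}
y_{it}=\alpha_0y_{i,t-1}+\beta_0'x_{it}+\gamma_i'f_t+\varepsilon_{it},\qquad
x_{it}=\theta_0y_{i,t-1}+\Gamma_{x,i}'f_t+\nu_{it},
\end{equation}
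with $f_t\in\RR^R$. For $z_{it}=(y_{it},x_{it}')'\in\RR^K$ its reduced form is $z_{it}=\phi\,y_{i,t-1}+\Gamma_i'f_t+\eta_{it}$. Here $\phi=(\alpha_0+\beta_0'\theta_0,\theta_0')'$, $\Gamma_i=[\Gamma_{x,i}\beta_0+\gamma_i,\Gamma_{x,i}]$ and $\eta_{it}=(\beta_0'\nu_{it}+\varepsilon_{it},\nu_{it}')'$. JST use $d_{it}=(z_{it}',z_{i,t-1}')'$.

\subsection{The CCEP estimator}
Stack observations over time in $y_i,W_i,D_i,V_i,\varepsilon_i$ and $Q$. Write $\ip AB=A'B/T$, and write $\EN$ or a bar for an average over $i$. Let $\hat F=\bar D$ and let $M$ be the projection on the orthogonal complement of its columns. Then
\begin{equation}
\hat\delta=\hat H^{-1}\EN\ip{W_i}{My_i},\qquad \hat H=\EN\ip{W_i}{MW_i}.
\end{equation}

\subsection{Spanned and unspanned factors}
Let $r=\rk\bar C$. Let $J$ and $J_\perp$ be orthonormal bases of the row space and the kernel of $\bar C$. When $r<m$, the combinations $\hat FJ_\perp$ are pure noise; when $r=m$, all terms with $J_\perp$ are absent. Split the common component as
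\[
QC_i=Q\bar C\Pi_i+G_i,\qquad \Pi_i=(Q\bar C)^+QC_i,
\]
so that $G_i$ is the part not spanned by the averages. Define
\begin{gather*}
\Sigma_i=E\ip{V_i}{V_i},\qquad \Xi=J_\perp'\bar\Sigma J_\perp,\qquad \Upsilon=J_\perp\Xi^{-1}J_\perp',\qquad A_i=\Sigma_i-\Pi_i'\bar\Sigma,\\
h_i=\Pi_ia,\qquad \tilde h_i=h_i+\Upsilon A_i'a,\qquad H=S'(\bar\Sigma+\EN\ip{G_i}{G_i})S,
\end{gather*}
and, for a $T\times T$ matrix $B$,
\begin{equation}\label{xi}
\xi_j(B)=\sqrt T\,S'\Big[\ip{G_j+V_j}{B\varepsilon_j}-\frac1N\sum_{i}\ip{G_i}{BV_j}\tilde h_i\Big].
\end{equation}
The vector $\xi_j=\xi_j(I)$ is the contribution of unit $j$ to the score. Its second term is the variance component due to factor estimation. Put $\Omega=\EN E[\xi_i\xi_i'\mid Q]$.

\section{The half-panel wild bootstrap}

\subsection{Implementation}
Let $\Psi=\mathrm{diag}(\psi_t)$, where $\psi_t=1$ for $t\le T/2$ and $\psi_t=-1$ otherwise. Choose $\tau_N\to0$ with $N\tau_N\to\infty$.

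\begin{algorithm}\normalfont\leavevmode
\begin{enumerate}
\item Compute $\hat\delta$, $\hat a=e_1-S\hat\delta$ and $\hat V_i=MD_i$. Let $\hat J$ hold the orthonormal eigenvectors of $\ip{\hat F}{\hat F}$ whose eigenvalues exceed $\tau_N$. Put $\tilde F=\hat F\hat J\hat J'$, and let $\tilde D_i$ be the projection of $D_i$ on $\tilde F$.
\item Draw independent Rademacher signs $\omega_1,\dots,\omega_N$ and put $V_i^*=\omega_i\Psi\hat V_i$.
\item Form
\[
W_i^*=(\tilde D_i+\hat V_i+V_i^*)S,\qquad y_i^*=W_i^*\hat\delta+(\tilde D_i+V_i^*)\hat a,\qquad \hat F^*=\tilde F+\bar V^*.
\]
\item With $M^*$ the projection off $\hat F^*$, compute $\hat\delta^*=\hat\delta+\hat H^{-1}\EN\ip{W_i^*}{M^*(y_i^*-W_i^*\hat\delta)}$.
\end{enumerate}
\end{algorithm}

Since $\sum_i\hat V_i=0$, the averages of $y_i^*$ and $W_i^*$ are columns of $\hat F^*$. If $r=m$ is known, take $\tilde F=\hat F$; the algorithm then has no tuning parameter. Step 1 borrows the idea of regularizing the averages from Juodis (2022), but only to build the bootstrap sample. Step 4 keeps the original $\hat H$, as in the estimating function bootstrap of Hu and Kalbfleisch (2000). This matters, because Step 3 adds noise to the regressors.

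\subsection{Assumptions}
The loadings, $\delta_0$ and the law of the $v_{it}$ may depend on $(N,T)$. The dimensions, the law of $(q_t)$ and the constant $\Delta<\infty$ do not.

\begin{assumption}
(a) The processes $(v_{it})_t$ have mean zero and are independent of each other and of $(q_t)$. (b) $E[u_{it}\varepsilon_{it}]=0$ for all $i,t$. (c) For $2\le j\le8$,
\[
\sum_{k_2,\dots,k_j\in\mathbb Z}\Big(1+\sum_l|k_l|\Big)\sup_{i,t}\|\mathrm{cum}(v_{it},v_{i,t+k_2},\dots,v_{i,t+k_j})\|\le\Delta .
\]
\end{assumption}

\begin{assumption}
$(q_t)$ is covariance stationary and $\Sigma_q=E[q_tq_t']$ is nonsingular. For $2\le j\le 4$, $\sum_{k_2,\dots,k_j}\sup_t\|\mathrm{cum}(q_t,q_{t+k_2},\dots,q_{t+k_j})\|<\infty$.
\end{assumption}

\begin{assumption}
(a) $\EN\|C_i\|^4\le\Delta$. (b) The nonzero singular values of $\bar C$ are at least $1/\Delta$, and $C_ia\in\col\bar C$ for all $i$. (c) Let $\mathcal H=\{x: C_jx\in\col\bar C\text{ for all }j\}$. Then $\ker\bar C\subset\mathcal H$, and $C_ia\in\bar C\mathcal H$ for all $i$.
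\end{assumption}

\begin{assumption}
The eigenvalues of $S'\bar\Sigma S$, of $\Xi$ and, with probability approaching one, of $\Omega$ are at least $1/\Delta$.
\end{assumption}

\begin{assumption}
$N,T\to\infty$, and one of the following holds.
(a) $N/T^2\to0$ and $T/N^2\to0$.
(b) Each $(v_{it})_t$ is covariance stationary, $N/T^3\to0$ and $T/N^3\to0$.
\end{assumption}

Assumption 1 allows any feedback from errors to future regressors, serial correlation, and heteroskedasticity over units and time. Assumption 3(b) is the rank condition together with a gap in the singular values. Part (c) concerns the combinations of observables that proxy $f_t$ or are redundant, and requires that they carry no unspanned factor. The regressors may carry such factors.

\begin{remark}
JST assume eight moments and summable autocovariances for $\nu_{it}$ and $f_t$. Our cumulant conditions are stronger in this respect. They hold, for instance, for linear processes with geometrically decaying coefficients and i.i.d.\ innovations with eight moments. If $N/T\to\kappa\in(0,\infty)$ and the cumulants have a summable bound that does not depend on $(N,T)$, the weights $\sum_l|k_l|$ can be dropped; see the end of Appendix A.6.
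\end{remark}

\subsection{Results}
Let $\PP^*$ denote probability given the data, and let $\mathcal C$ be the class of convex Borel subsets of $\RR^K$.

\begin{theorem}\label{main}
Under Assumptions 1--5,
\[
\sup_{\mathcal A\in\mathcal C}\Big|\PP^*\big(\sqrt{NT}(\hat\delta^*-\hat\delta)\in\mathcal A\big)-\PP\big(\sqrt{NT}(\hat\delta-\delta_0)\in\mathcal A\mid Q\big)\Big|=o_p(1).
\]
If $N/T^2\to0$, the same holds without conditioning on $Q$.
\end{theorem}

The theorem rests on two matching expansions.

\begin{proposition}\label{exp}
Under Assumptions 1--5,
\begin{align}
\sqrt{NT}\,H(\hat\delta-\delta_0)&=\sqrt{N/T}\,b_1+\sqrt{T/N}\,b_2+\mathcal W+o_p(1),\label{e1}\\
\sqrt{NT}\,H(\hat\delta^*-\hat\delta)&=\sqrt{N/T}\,b_1+\sqrt{T/N}\,b_2+\mathcal W^*+o_p(1),\label{e2}
\end{align}
where $b_1,b_2=O_p(1)$ are functions of $Q$, and
\[
\mathcal W=\frac{1}{\sqrt N}\sum_i\xi_i-\frac{1}{\sqrt{NT}}\sum_{i\ne j}\chi(V_i,V_j),\qquad
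\mathcal W^*=\frac{1}{\sqrt N}\sum_i\omega_i\xi_i(\Psi)-\frac{1}{\sqrt{NT}}\sum_{i\ne j}\omega_i\omega_j\chi(V_i,V_j).
\]
Here $\chi$ is a nonrandom bilinear map that vanishes if $r=m$. Expansion \eqref{e1} does not need Assumption 3(c).
\end{proposition}

Formulas for $b_2$, $b_1$ and $\chi$ are in \eqref{b2} and \eqref{b1}. The $\chi$ term is a third variance component, of order at most $N/T^2$. It arises because redundant averages make the Nickell bias random. The bootstrap reproduces it too.

\begin{corollary}\label{cor}
Consider \eqref{arx} with $|\alpha_0+\beta_0'\theta_0|<1$, started in the infinite past. Let $\varepsilon_{it}$ be i.i.d.\ with mean zero, positive variance and eight moments. Let the processes $(\nu_{it})_t$ be centred and covariance stationary, with common autocovariances, and satisfy Assumption 1(c). Let $f_t$ satisfy Assumption 2. Suppose that $\varepsilon$, $f$ and the $(\nu_{it})_t$ are mutually independent, and that the spectral densities of $f_t$ and $\nu_{it}$ are each nonsingular at some frequency. Let $\EN\|\Gamma_i\|^4\le\Delta$ and $\bar\Gamma\to\Gamma$ with $\rk\Gamma=R\le K$. Then Theorem \ref{main} applies whenever $N/T^3\to0$ and $T/N^3\to0$, in each of these cases:
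\begin{enumerate}
\item[(i)] $d_{it}=(z_{it}',z_{i,t-1}')'$ and $R=K$;
\item[(ii)] $d_{it}=(z_{it}',z_{i,t-1}')'$, $R<K$, $\Gamma e_1\ne0$ and $\phi\notin\col(\Gamma')$;
\item[(iii)] $d_{it}=(z_{it}',y_{i,t-1})'$, $R\le K$ and $\Gamma e_1\neq0$.
\end{enumerate}
\end{corollary}

Case (i) is the setting of JST. The values of $(\Gamma,\phi)$ excluded in (ii) and (iii) form a Lebesgue null set.

We turn to the limits of what can be done. A \emph{procedure} is any sequence of data-dependent distribution functions, so every bootstrap is one. It is \emph{consistent} if its Kolmogorov distance from the law of $\sqrt{NT}(\hat\delta-\delta_0)$ is $o_p(1)$.

\begin{theorem}\label{imp}
Fix any procedure.
\begin{enumerate}
\item[(a)] Let $T=N$ and $d_{it}=(z_{it}',z_{i,t-1}')'$. There is a Gaussian model \eqref{arx} with $R=1$, $K=2$, $\theta_0=0$ and one fixed, bounded sequence of loadings in which the procedure is inconsistent. It satisfies all conditions of Corollary \ref{cor} other than (i)--(iii).
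\item[(b)] Let $N,T\to\infty$ with $N/T^3\not\to0$. There is a sequence of models satisfying Assumptions 1--4, with stationary $v_{it}$ and $r=m$, along which the procedure is inconsistent. In these models $\hat\delta$ is independent of $Q$.
\end{enumerate}
\end{theorem}

Part (b) uses the freedom that Assumption 1 leaves to the correlation between errors and regressors at other dates. It makes no claim about the narrower model \eqref{arx}.

\subsection{Discussion}
This subsection is informal. The Nickell bias comes from the covariance between $\ip{\hat F}{V_iS}$ and $\ip{\hat F}{\varepsilon_i}$. Residuals are orthogonal to $\hat F$, so one multiplier per unit cannot reproduce it. Gong and Kim (2026) make this point and respond with independent multipliers on many blocks. We use two blocks with opposite multipliers. The matrix $\Psi\hat F$ is nearly orthogonal to $\hat F$, so it sees a part of the errors that the projection has not removed. Yet it has nearly the same autocovariances as $\hat F$, since only $|k|$ pairs at lag $k$ straddle the midpoint. This accuracy gives the range $N\ll T^3$. The split recalls the jackknife of Dhaene and Jochmans (2015).

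The term $\bar V^*$ puts fresh noise in all the averages, correlated with each unit's own noise. This restores the $1/N$ bias. The unperturbed term $\hat V_i$ in $W_i^*$ keeps the unspanned factors in the regressors without estimating them, which restores the second term of \eqref{xi}.

Theorem \ref{imp}(a) has a different source. A redundant average may load on an unspanned factor with a coefficient of order $(NT)^{-1/2}$. That is too small to be detected reliably, but large enough to shift the limit law. The argument follows the pattern of Leeb and P\"otscher (2006). That excess averages and unspanned factors can disturb CCEP was shown by Karabiyik, Reese and Westerlund (2017) and Juodis (2022).

\section{Practical implications}
Fix $\ell\ne0$ and let $c^*_p$ be the $p$-quantile of $\ell'(\hat\delta^*-\hat\delta)$ under $\PP^*$. Under Assumptions 1--5 the interval
\[
[\,\ell'\hat\delta-c^*_{1-p/2},\ \ell'\hat\delta-c^*_{p/2}\,]
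\]
has coverage tending to $1-p$, including when $N/T^2\not\to0$ (Appendix A.6). It needs no preliminary bias correction, studentization or second bootstrap layer. Fixed effects are covered by putting a constant in $d_{it}$ and $q_t$.

Corollary \ref{cor} also bears on the choice of averages. With the smaller set in (iii), the only requirement beyond the rank condition is that the common component of $\bar y_t$ does not vanish.

\section{Concluding remarks}
One sign per unit, reversed at mid-sample, is enough to bootstrap CCEP with unspecified weakly exogenous regressors. Under our assumptions the restriction $N/T^3\to0$ cannot be relaxed by any method, and the rank condition alone does not suffice for any method.

Two questions remain. We have not shown that $T/N^3\to0$ is necessary. And Theorem \ref{imp}(a) concerns the law of CCEP; it does not exclude valid intervals built on a different estimator. Our results are asymptotic, and we report no simulations.

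\appendix
\section{Proofs}

\subsection{The setup}
Stochastic orders refer to the joint law of the data and the signs, and $c$ is a generic constant. Matrices with $T$ rows are measured in the norm $\|A\|_T=(\tr\ip AA)^{1/2}$. Write $E_Q$ for expectation given $Q$.

We work on the event $\|\ip QQ-\Sigma_q\|\le\lambda_{\min}(\Sigma_q)/2$, whose probability tends to one by Lemma \ref{mom}(c). There $Q\bar C=\Phi\Lambda J'$, where $\ip\Phi\Phi=I_r$, $\Lambda$ is symmetric, and $\Lambda^{\pm1}$ are bounded. Also $\Phi=Q\Theta_1$ and $G_i=Q\Theta_2C_i$ with bounded $Q$-measurable $\Theta_1,\Theta_2$, and $\|\Pi_i\|\le c\|C_i\|$. Assumption 3(b) gives $G_ia=0$ and $h_i=\bar C^+C_ia$. Assumption 3(c) gives
\begin{equation}\label{kill}
G_jh_i=0,\qquad G_jJ_\perp=0\qquad\text{for all } i,j.
\end{equation}

Let $n=\min(N,T)$. Put $\vartheta=1$ under Assumption 5(a) and $\vartheta=n^{-1/2}$ under 5(b), and
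\[
\rho_1=T^{-1/2}+\vartheta n^{-1/2},\qquad \rho_2=(NT)^{-1/2}+\vartheta n^{-1}.
\]
Then $n^{-1}\le\rho_1\le2n^{-1/2}$, $n^{-3/2}\le\rho_2\le 2n^{-1}$ and $N^{-1/2}\rho_1\le\rho_2$. Call a term \emph{negligible} if it is $O_p(n^{-1/2}\rho_2)$, and write $\doteq$ for equality up to such terms. By Assumption 5, negligible terms are $o_p((NT)^{-1/2})$. The orders $n^{-2}$, $T^{-1}N^{-1/2}$, $\vartheta n^{-3/2}$, $(Nn)^{-1/2}\rho_1$ and $N^{-1}\rho_1$ are all negligible.

Write $x_i=O_k(\rho)$ if $(\EN\|x_i\|^k)^{1/k}=O_p(\rho)$. The symbol $\sC(\rho)$ denotes an array whose entries are finite sums of terms $p_i\theta$. Here $p_i$ is $Q$-measurable with $\EN p_i^4\le c$, and $\theta=O_p(\rho)$ does not depend on $i$. The symbol $\sG(\rho)$ denotes such an array $x_i$ with $a'x_i=0$. By a variance calculation,
\begin{equation}\label{sign}
\EN\,\omega_ix_i=O_p(N^{-1/2}\rho)\quad\text{if $x_i=O_2(\rho)$ does not depend on the signs.}
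\end{equation}
In particular $\EN[\omega_i\sC(\rho)\sC(\rho')]=O_p(N^{-1/2}\rho\rho')$.

Finally, let $X=N^{-1/2}\sum_jV_j$, $X^\omega=N^{-1/2}\sum_j\omega_jV_j$ and $Y_0=[\Phi,X]$. For $l\le K$ let $B_l=\EN E[V_iSe_l\,\varepsilon_i']$. This $T\times T$ matrix has bounded operator norm by Assumption 1(c).

\subsection{Preliminary lemmas}

\begin{lemma}\label{mom}
Let $B$ be nonrandom with bounded operator norm.
\begin{enumerate}
\item[(a)] $E\|V_i\|_T^8\le c$, and $E\|\ip{b}{V_i}\|^4\le c\|b\|_T^4T^{-2}$ for nonrandom $b$. The matrices $\ip{V_i}{V_i}$ and $\ip{V_i}{\Psi V_i}$ are within $cT^{-1/2}$ of their means in $L^4$. Also $\|E\ip{V_i}{\Psi V_i}\|\le c\vartheta$.
\item[(b)] $\ip Q{BX}$, $\ip Q{BX^\omega}$ and $N^{-1}\sum_{i\ne j}\ip{V_i}{BV_j}$ are $O_p(T^{-1/2})$. The last bound also holds with a factor $\omega_j$ or $\omega_i\omega_j$ in the sum. Moreover, $\ip XX$ and $\ip{X^\omega}{X^\omega}$ are $\bar\Sigma+O_p(T^{-1/2})$, and
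\[
\ip X{\Psi X}=O_p(\vartheta),\qquad \ip X{\Psi X^\omega}=O_p(\rho_1),\qquad \ip X{BX^\omega}=O_p(n^{-1/2}).
\]
\item[(c)] $\ip QQ-\Sigma_q$ and $\ip Q{\Psi Q}$ are $O_p(T^{-1/2})$. The matrices $\ip Q{B_l\Psi Q}$ and $\ip{\Psi Q}{B_lQ}$ are $O_p(\vartheta)$, and $\ip{\Psi Q}{B_l\Psi Q}=\ip Q{B_lQ}+O_p(T^{-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Work entrywise. By Assumption 1(c) and the AM--GM inequality, the $j$th cumulant of $\sum_tb_tv_{it}$ is at most $c\sum_t|b_t|^j\le c(\sum_tb_t^2)^{j/2}$ in modulus. A cumulant of products is a sum of products of cumulants over indecomposable partitions (Brillinger, 1981, Theorem 2.3.2). Hence the first four cumulants of $\sum_t\pm v_{it}v_{it}'$ are $O(T)$. A fourth central moment is the fourth cumulant plus three times the squared variance, which gives the $L^4$ bounds. Under stationarity $E\ip{V_i}{\Psi V_i}=O(1/T)$, since $|\sum_t\psi_t|\le1$.

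(b) The summands of the first three sums are uncorrelated, apart from the pairing of $(i,j)$ with $(j,i)$. Each has second moment $O(1/T)$ by (a). For the remaining claims add the diagonal terms, using (a) and \eqref{sign}.

(c) Let $\check q_t=(1,q_t')'$, and let $c_{ts}$ be nonrandom with $\sum_k\sup_t|c_{t,t+k}|\le c$. Then
\begin{equation}\label{qform}
T^{-1}\sum_{t,s}c_{ts}\big(\check q_t\check q_s'-E[\check q_t\check q_s']\big)=O_p(T^{-1/2}).
\end{equation}
Indeed, by Assumption 2 the terms at lag $k$ contribute a standard deviation of at most $cT^{-1/2}\sup_t|c_{t,t+k}|$. This gives the first two claims. The next two are trivial if $\vartheta=1$. Under stationarity $B_l$ is Toeplitz, and $\psi_t$ sums to at most $1+|k|$ in modulus along the $k$th diagonal. So the means are $O(1/T)$, and \eqref{qform} applies. For the last claim, at most $|k|$ pairs $(t,t+k)$ have $\psi_t\ne\psi_{t+k}$, and $\sum_k|k|\sup_t|(B_l)_{t,t+k}|\le c$.
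\end{proof}

Let $\mathcal Y=[Q,X,X^\omega,\Psi Q,\Psi X,\Psi X^\omega]$, and let $\mathcal Y_{-i}$ omit the $i$th summand of $X$ and $X^\omega$. A \emph{common matrix} is a product $Y=\mathcal Y\Theta$ with a specified $\Theta=O_p(1)$. Put
\[
Y_{-i}=\mathcal Y_{-i}\Theta,\qquad \nn_i(Y)=\ip{V_i}{Y_{-i}}.
\]

\begin{lemma}\label{noise}
Let $Y,\breve Y$ be common vectors, and let $\pi_i\equiv1$ or $\pi_i=\omega_i$.
\begin{enumerate}
\item[(a)] $\nn_i(Y)=O_4(T^{-1/2})$.
\item[(b)] $\EN[\pi_i\,\sC(\rho)\,\nn_i(Y)]=O_p(\rho(NT)^{-1/2})$.
\item[(c)] $\EN[\pi_i\;e_l'S'\nn_i(Y)\;a'\nn_i(\breve Y)]=T^{-1}E[\pi_1]\ip{Y}{B_l\breve Y}+O_p(T^{-1}N^{-1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
By linearity we may take $Y,\breve Y$ to be columns of $\mathcal Y$, and $\sC(\rho)=p_i$. Condition on $Q$. Then $Y_{-i}$ is independent of unit $i$, that is, of $(V_i,\omega_i)$, and $E_Q\|Y_{-i}\|_T^4\le c$. So (a) follows from Lemma \ref{mom}(a).

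Let $\zeta_i$ be $\sqrt T$ times the $i$th summand in (b), or $T$ times the $i$th summand in (c), centred by its expectation over unit $i$. For (c) put $p_i=1$. Let $\zeta_i^{(j)}$ be the same quantity with unit $j$ also omitted from $\mathcal Y$. By Lemma \ref{mom}(a) and (bi)linearity,
\[
E_Q\zeta_i^2\le cp_i^2,\qquad E_Q(\zeta_i-\zeta_i^{(j)})^2\le cp_i^2/N.
\]
For $i\ne j$, integrating over unit $j$ and then over unit $i$ gives $E_Q\zeta_i\zeta_j=E_Q(\zeta_i-\zeta_i^{(j)})(\zeta_j-\zeta_j^{(i)})$. Hence $E_Q(\EN\zeta_i)^2\le c/N$. In (b) the centring term is zero. In (c) it is $E[\pi_1]\ip{Y_{-i}}{E[V_iSe_l\varepsilon_i']\breve Y_{-i}}$, and restoring unit $i$ in $Y,\breve Y$ changes it by $O(N^{-1/2})$ in $L^1$.
\end{proof}

We have $D_i=\hat F\Pi_i+E_i$, where $E_i=G_i+V_i-N^{-1/2}X\Pi_i$. For a common matrix $Y$,
\begin{equation}\label{dec}
\ip{E_i}Y=\nn_i(Y)+\ip{G_i}Y+\sigma_i(Y),\qquad \sigma_i(Y)=\ip{V_i}{Y-Y_{-i}}-N^{-1/2}\Pi_i'\ip XY.
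\end{equation}
By Lemma \ref{mom}, up to $O_4(\rho_2)$,
\begin{equation}\label{tab}
\begin{gathered}
\sigma_i(Q)=\sigma_i(\Psi Q)=0,\qquad \sigma_i(X)=N^{-1/2}A_i,\qquad \sigma_i(X^\omega)=N^{-1/2}\omega_i\Sigma_i+\sC((Nn)^{-1/2}),\\
\sigma_i(\Psi X)=\sC(\vartheta N^{-1/2}),\qquad \sigma_i(\Psi X^\omega)=\omega_i\sC(\vartheta N^{-1/2}).
\end{gathered}
\end{equation}
Moreover $\ip{G_i}\Phi=0$, and $\ip{G_i}Y=\sG(T^{-1/2})$ for each block $Y$ of $\mathcal Y$ other than $Q$.

The next lemma treats the projection term in both the original and the bootstrap sample. Square brackets separate the first $r$ columns from the last $m-r$.

\begin{lemma}\label{proj}
Let $Y^1,Y^2$ be common $T\times m$ matrices and $X^\dagger\in\{X,\Psi X^\omega\}$. Let either $\pi_i\equiv1$ and $Y^1=0$, or $\pi_i=\omega_i$. Let $\mathcal S$ be symmetric with
\begin{equation}\label{gram}
\mathcal S=\begin{pmatrix}I_r+O_p(n^{-1})&O_p(n^{-1/2})\\O_p(n^{-1/2})&\Xi+O_p(\rho_1)\end{pmatrix}.
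\end{equation}
Suppose that, up to $O_2(\rho_2)$,
\begin{align*}
\mathcal L_i&=\nn_i(Y^1)+\pi_i\nn_i(Y^2)+\big[\,\sC((Nn)^{-1/2})+\omega_i\sC(n^{-1/2}),\\
&\hspace{4.5cm}\{N^{-1/2}A_i+\ip{G_i}{X^\dagger}\}J_\perp+\sC(n^{-1/2}\rho_1)+\omega_i\sC(\rho_1)\,\big],\\
\mathcal R_i&=\pi_ia'\nn_i(Y^2)+\big[\,\sC((Nn)^{-1/2}),\ \ N^{-1/2}a'A_iJ_\perp+\omega_i\sC((Nn)^{-1/2})\,\big].
\end{align*}
Then, with $\mathbf t_l=\tr(\mathcal S^{-1}\ip{Y^2}{B_lY^2})$,
\[
S'\EN\,\mathcal L_i\mathcal S^{-1}\mathcal R_i'\doteq S'\EN\{N^{-1}A_i+N^{-1/2}\ip{G_i}{X^\dagger}\}\Upsilon A_i'a+T^{-1}\mathbf t .
\]
\end{lemma}

\begin{proof}
Both arrays are $O_2(n^{-1/2})$, so the remainders are negligible by the Cauchy--Schwarz inequality. A product of an $\nn_i$ term and a bracketed term is negligible by Lemma \ref{noise}(b). The products of two $\nn_i$ terms give $T^{-1}\mathbf t$ by Lemma \ref{noise}(c).

It remains to multiply the brackets. The inverse $\mathcal S^{-1}$ has the form \eqref{gram} with $\Xi^{-1}$ in place of $\Xi$. So the bracket of $\mathcal R_i$ times $\mathcal S^{-1}$ equals, up to $O_2(\rho_2)$,
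\[
\big[\,\sC((Nn)^{-1/2}),\ \ N^{-1/2}a'A_iJ_\perp\Xi^{-1}+\omega_i\sC((Nn)^{-1/2})\,\big].
\]
By \eqref{sign}, the first blocks contribute $O_p((Nn)^{-1})$. The second blocks contribute the stated term plus $O_p((Nn)^{-1/2}\rho_1+(Nn)^{-1})$.
\end{proof}

\subsection{Expansion in the original sample}
Since $MD_i=ME_i$, we have $\hat\delta-\delta_0=\hat H^{-1}s$ with $s=S'\EN\ip{E_i}{ME_i}a$. The columns of $\hat F$ span the same space as
\[
Z=\hat F[J\Lambda^{-1},\sqrt NJ_\perp]=[\Phi+N^{-1/2}XJ\Lambda^{-1},\ XJ_\perp].
\]
The matrix $\ip ZZ$ has the form \eqref{gram}. By \eqref{dec} and \eqref{tab}, Lemma \ref{proj} applies to $\mathcal L_i=\ip{E_i}Z$ and $\mathcal R_i=a'\mathcal L_i$, with $\pi_i\equiv1$, $Y^2=Z$ and $X^\dagger=X$.

Next, $E_ia=\varepsilon_i-N^{-1/2}Xh_i$ and $\ip{V_i}X=\nn_i(X)+N^{-1/2}\Sigma_i+O_4((NT)^{-1/2})$. So Lemmas \ref{mom}(b) and \ref{noise}(b) give
\begin{equation}\label{s0}
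S'\EN\ip{E_i}{E_i}a\doteq S'\EN\big[\ip{G_i+V_i}{\varepsilon_i}-N^{-1/2}\ip{G_i}Xh_i\big]+N^{-1}b_0,
\end{equation}
where $b_0=S'\EN[\Pi_i'\bar\Sigma\Pi_i-\Sigma_i\Pi_i-\Pi_i'\Sigma_i]a$. Subtracting the projection term,
\begin{equation}\label{b2}
s\doteq T^{-1/2}\EN\xi_i+N^{-1}b_2-T^{-1}\mathbf t,\qquad b_2=b_0-S'\EN A_i\Upsilon A_i'a .
\end{equation}
Given $Q$, the $\xi_i$ are independent and centred, with $\EN E_Q\|\xi_i\|^4\le c$. The same is true of the $\xi_i(\Psi)$. Hence $s=O_p(n^{-1})$.

By Lemma \ref{mom}, $\EN\ip{E_i}{E_i}=\bar\Sigma+\EN\ip{G_i}{G_i}+O_p(n^{-1})$, and we have $\ip{E_i}Z=O_4(n^{-1/2})$. Therefore
\begin{equation}\label{H}
\hat H=H+O_p(n^{-1}),\qquad \hat a=a+O_p(n^{-1}),\qquad \hat\delta-\delta_0\doteq H^{-1}s .
\end{equation}
We have not used \eqref{kill}.

\subsection{Expansion in the bootstrap sample}

\emph{Step 1: the estimated quantities.} We have $\ip{\hat F}{\hat F}=J\Lambda^2J'+O_p((Nn)^{-1/2})$ and $\|\hat FJ_\perp\|_T^2=O_p(1/N)$. So exactly $r$ eigenvalues exceed $\tau_N$, with probability approaching one. The algorithm depends on $\hat J$ only through $\hat J\hat J'$. By perturbation of the separated eigenspaces, we may therefore choose orthonormal bases with $[\hat J,\hat J_\perp]=[J,J_\perp]+O_p((Nn)^{-1/2})$. Then $\tilde\Phi=\hat F\hat J\Lambda^{-1}$ satisfies
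\[
\tilde\Phi=\Phi+Y_0\,O_p(N^{-1/2}),\qquad \ip{\tilde\Phi}{\tilde\Phi}=I_r+O_p(n^{-1}),\qquad \ip{\tilde\Phi}{E_i}=O_4(\rho_1).
\]
Write $\tilde D_i=\tilde F\hat\Pi_i$ with $\hat\Pi_i=\tilde F^+D_i$. Since $\tilde F^+\hat F=\hat J\hat J'$ and $JJ'\Pi_i=\Pi_i$,
\begin{equation}\label{Pi}
\hat\Pi_i=\hat J\hat J'\Pi_i+\hat J\Lambda^{-1}\ip{\tilde\Phi}{\tilde\Phi}^{-1}\ip{\tilde\Phi}{E_i}=\Pi_i+O_4(\rho_1),\qquad \hat h_i:=\hat\Pi_i\hat a=h_i+O_4(\rho_1).
\end{equation}
For any $Y$ we have $MY=Y-Y_0\Theta\ip{Y_0}Y$, with one fixed $\Theta=O_p(1)$. Thus
\begin{equation}\label{res}
\hat V_i=G_i+V_i-Y_0\kappa_i,\qquad \kappa_i=O_4(n^{-1/2}).
\end{equation}
None of these quantities depends on the signs.

\emph{Step 2: three inner products.} Put $\tilde X=N^{-1/2}\sum_j\omega_j\hat V_j$ and $G^\omega=N^{-1/2}\sum_j\omega_jG_j=Q\,O_p(1)$. Then $\bar V^*=N^{-1/2}\Psi\tilde X$ and $M\tilde X=\tilde X$. By \eqref{sign}, \eqref{res} and Lemma \ref{mom},
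\begin{gather}
\tilde X=X^\omega+G^\omega+Y_0\,O_p(n^{-1/2}),\qquad \ip{\tilde X}{\tilde X}=\bar\Sigma+\ip{G^\omega}{G^\omega}+O_p(\rho_1),\label{Xt}\\
\ip{Y_0}{\Psi Y_0}=O_p(\vartheta),\qquad \ip{Y_0}{\Psi\tilde X}=O_p(\rho_1),\qquad \ip{Y_0}{\Psi\tilde\Phi}=O_p(\rho_1).\label{bal}
\end{gather}
Consequently
\begin{equation}\label{MP}
\begin{aligned}
M\Psi\tilde X&=\Psi(X^\omega+G^\omega)+\Psi Y_0\,O_p(n^{-1/2})+Y_0\,O_p(\rho_1),\\
M\Psi\tilde\Phi&=\Psi\Phi+\Psi Y_0\,O_p(N^{-1/2})+Y_0\,O_p(\rho_1).
\end{aligned}
\end{equation}
Now use $\ip{\hat V_i}Y=\ip{E_i}{MY}$ together with \eqref{dec} and \eqref{tab}. Up to $O_4(\rho_2)$,
\begin{align}
\ip{\hat V_i}{\tilde X}&=\nn_i(\tilde X)+\ip{G_i}{G^\omega}+\sG(T^{-1/2})+N^{-1/2}\omega_i\Sigma_i+\sC((Nn)^{-1/2}),\label{I1}\\
\ip{\hat V_i}{\Psi\tilde X}&=\nn_i(M\Psi\tilde X)+\ip{G_i}{\Psi(X^\omega+G^\omega)}+\sC(n^{-1/2}\rho_1)+\omega_i\sC(\rho_1),\label{I2}\\
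\ip{\hat V_i}{\Psi\tilde\Phi}&=\nn_i(M\Psi\tilde\Phi)+\sG(T^{-1/2}).\label{I3}
\end{align}
In particular \eqref{I2} is $O_4(\rho_1)$.

\emph{Step 3: the projection term.} Put $E_i^*=V_i^*-\bar V^*\hat\Pi_i$. Since $\tilde D_i=(\hat F^*-\bar V^*)\hat\Pi_i$,
\[
\hat\delta^*-\hat\delta=\hat H^{-1}s^*,\qquad s^*=S'\EN\ip{\hat V_i+E_i^*}{M^*E_i^*}\hat a .
\]
The columns of $\hat F^*$ span the same space as
\[
Z^*=\hat F^*[\hat J\Lambda^{-1},\sqrt N\hat J_\perp]=[\tilde\Phi,0]+\Psi\tilde X\hat L,\qquad \hat L=[N^{-1/2}\hat J\Lambda^{-1},\hat J_\perp].
\]
By \eqref{kill}, $G^\omega\hat J_\perp=Q\,O_p(n^{-1})$. So \eqref{Xt} and \eqref{bal} show that $\ip{Z^*}{Z^*}$ has the form \eqref{gram}. Use $M\tilde\Phi=0$, \eqref{Pi}, \eqref{Xt}, \eqref{bal} and \eqref{I1}--\eqref{I3}. Up to $O_2(\rho_2)$,
\begin{align*}
\ip{\hat V_i}{Z^*}&=\nn_i(MZ^*)+\big[\,0,\ \ \ip{G_i}{\Psi X^\omega}J_\perp+\sC(n^{-1/2}\rho_1)+\omega_i\sC(\rho_1)\,\big],\\
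\ip{V_i^*}{Z^*}&=\omega_i\nn_i(M\Psi Z^*)+\big[\,\omega_i\sG(n^{-1/2})+\sC(N^{-1}),\\
&\hspace{4cm} N^{-1/2}\Sigma_iJ_\perp+\omega_i\sG(\rho_1)+\omega_i\sC((Nn)^{-1/2})\,\big],\\
\hat\Pi_i'\ip{\bar V^*}{Z^*}&=\big[\,\sC(N^{-1}),\ \ N^{-1/2}\Pi_i'\bar\Sigma J_\perp\,\big].
\end{align*}
Take $\mathcal L_i=\ip{\hat V_i+E_i^*}{Z^*}$ and $\mathcal R_i=\hat a'\ip{E_i^*}{Z^*}$. Replacing $\hat a$ by $a$ changes $\mathcal R_i$ by $O_2(n^{-3/2})$ and removes its $\sG$ terms. So Lemma \ref{proj} applies with $\pi_i=\omega_i$, $Y^1=MZ^*$, $Y^2=M\Psi Z^*$ and $X^\dagger=\Psi X^\omega$. Call the resulting trace vector $\mathbf t^*$.

\emph{Step 4: the remaining term.} The normal equations give $S'\EN\ip{V_i^*}{V_i^*}\hat a=S'\EN\ip{\hat V_i}{\hat V_i}\hat a=0$. Hence $S'\EN\ip{\hat V_i+E_i^*}{E_i^*}\hat a=S'(\mathrm{I}-\mathrm{II}-\mathrm{III}-\mathrm{IV}+\mathrm V)$, with the five terms below.

First, $\mathrm I=\EN\omega_i\ip{\hat V_i}{\Psi\hat V_i}\hat a$. We have $\ip{G_i+V_i}{\Psi Y_0}=O_4(\rho_1)$ and $\ip{G_i+V_i}{\Psi(G_i+V_i)}=O_2(\vartheta)$. So \eqref{H}, \eqref{res} and \eqref{bal} give
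\[
\ip{\hat V_i}{\Psi\hat V_i}\hat a=\ip{G_i+V_i}{\Psi\varepsilon_i}+O_2(n^{-1/2}\rho_1).
\]
The remainder does not depend on the signs. By \eqref{sign}, $\mathrm I\doteq\EN\omega_i\ip{G_i+V_i}{\Psi\varepsilon_i}$.

Second, $\mathrm{II}=N^{-1/2}\EN\ip{\hat V_i}{\Psi\tilde X}\hat h_i$. Replacing $\hat h_i$ by $h_i$ costs $O_p(N^{-1/2}\rho_1^2)$, which is negligible. Insert \eqref{I2} and use $G^\omega h_i=0$, Lemma \ref{noise}(b) and \eqref{sign}. This gives $\mathrm{II}\doteq N^{-1/2}\EN\ip{G_i}{\Psi X^\omega}h_i$.

Third, $\mathrm{III}=N^{-1/2}\EN\omega_i\ip{\hat V_i}{\tilde X}\hat h_i$. Insert \eqref{I1}. The term $\ip{G_i}{G^\omega}$ contributes $N^{-1/2}\EN\omega_i\ip{G_i}{G^\omega}(\hat h_i-h_i)$. This is $O_p(N^{-1}\rho_1)$, by \eqref{sign} applied to $C_i\otimes(\hat h_i-h_i)$. The rest of \eqref{I1} is $O_4(n^{-1/2})$, so there we may replace $\hat h_i$ by $h_i$. Lemma \ref{noise}(b) and \eqref{sign} then give $\mathrm{III}\doteq N^{-1}\EN\Sigma_ih_i$.

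Fourth, $\mathrm{IV}=N^{-1/2}\EN\omega_i\hat\Pi_i'\ip{\tilde X}{\hat V_i}\hat a$. The same argument, with $G_i\hat a=G_i(\hat a-a)$, gives $\mathrm{IV}\doteq N^{-1}\EN\Pi_i'\Sigma_ia$.

Fifth, $\mathrm V=N^{-1}\EN\hat\Pi_i'\ip{\tilde X}{\tilde X}\hat h_i\doteq N^{-1}\EN\Pi_i'\bar\Sigma h_i$, by \eqref{kill}, \eqref{Pi} and \eqref{Xt}.

Subtracting the projection term of Step 3,
\begin{equation}\label{sstar}
s^*\doteq T^{-1/2}\EN\omega_i\xi_i(\Psi)+N^{-1}b_2-T^{-1}\mathbf t^* .
\end{equation}
So $s^*=O_p(n^{-1})$, and $\hat\delta^*-\hat\delta\doteq H^{-1}s^*$ by \eqref{H}.

\subsection{The Nickell bias and the proof of Proposition \ref{exp}}
Write $Y^2=[Y_1,Y_2]$. In the original sample, $Y_1=\Phi+O_p(N^{-1/2})$ and $Y_2=XJ_\perp$. In the bootstrap sample, \eqref{Xt} and \eqref{MP} give
\[
Y_1=\Psi\Phi+Y_0\,O_p(\rho_1)+O_p(N^{-1/2}),\qquad Y_2=\tilde X\hat J_\perp=X^\omega J_\perp+Y_0\,O_p(n^{-1/2})+O_p(n^{-1}).
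\]
In both cases the lower right block of $\mathcal S$ is $\ip{Y_2}{Y_2}$. Also, by Lemma \ref{mom}(b), the off-diagonal blocks of $\ip{Y^2}{B_lY^2}$ are $O_p(n^{-1/2})$. By \eqref{gram} and block inversion, $\mathbf t_l$ and $\mathbf t_l^*$ thus have the form
\begin{equation}\label{trace}
\tr\ip{Y_1}{B_lY_1}+\tr\big(\ip{Y_2}{Y_2}^{-1}\ip{Y_2}{B_lY_2}\big)+O_p(n^{-1}).
\end{equation}
By Lemma \ref{mom}(b) and (c), in both cases the first term is $\tr\ip\Phi{B_l\Phi}+O_p(N^{-1/2}+\vartheta n^{-1/2})$.

In the bootstrap sample, $\ip{Y_0}{BX^\omega}=O_p(n^{-1/2})$ for $B\in\{I,B_l,B_l'\}$. So replacing $Y_2$ by $X^\omega J_\perp$ changes the second term by $O_p(n^{-1})$. Let $\pi_i\equiv1$ in the original sample and $\pi_i=\omega_i$ in the bootstrap sample, and put $X^\pi=N^{-1/2}\sum_i\pi_iV_i$. For $B\in\{I,B_l\}$,
\[
\ip{X^\pi}{BX^\pi}=\EN E\ip{V_i}{BV_i}+N^{-1}\sum_{i\ne j}\pi_i\pi_j\ip{V_i}{BV_j}+O_p(N^{-1/2}),
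\]
and the double sum is $O_p(T^{-1/2})$. Put $\bar\Sigma_{(l)}=\EN E\ip{V_i}{B_lV_i}$ and
\begin{equation}\label{b1}
b_{1,l}=-\tr\ip\Phi{B_l\Phi}-\tr(\Upsilon\bar\Sigma_{(l)}),\qquad
\chi_l(V_i,V_j)=\tr\big(\Upsilon\ip{V_i}{B_lV_j}-\Upsilon\bar\Sigma_{(l)}\Upsilon\ip{V_i}{V_j}\big).
\end{equation}
Expanding the inverse in \eqref{trace} to first order shows that $\mathbf t$ and $\mathbf t^*$ equal
\[
-b_1+N^{-1}\sum_{i\ne j}\pi_i\pi_j\chi(V_i,V_j)+O_p(N^{-1/2}+\vartheta n^{-1/2}).
\]
After division by $T$ the remainder is negligible. Substitution in \eqref{b2} and \eqref{sstar} proves Proposition \ref{exp}.\qed

\subsection{Bootstrap central limit theorem and the proof of Theorem \ref{main}}

\emph{Variances.} Given $Q$, the linear and quadratic parts of $\mathcal W$ are uncorrelated, and the same holds for $\mathcal W^*$. The two quadratic parts have the same covariance matrix $\Omega_\chi$, which is $O(N/T^2)$.

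Write $\xi_j=T^{-1/2}\sum_tk_{jt}$, so that $\xi_j(\Psi)=T^{-1/2}\sum_t\psi_tk_{jt}$. Here $k_{jt}$ is $u_{jt}\varepsilon_{jt}$ plus a linear function of $v_{jt}$ of norm at most $c(1+\|C_j\|)\|q_t\|$. By Assumption 1(c),
\[
\|E_Qk_{jt}k_{js}'\|\le(1+\|C_j\|)^2(1+\|q_t\|)(1+\|q_s\|)\varphi(t-s),\qquad \sum_k(1+|k|)\varphi(k)\le c .
\]
Only pairs that straddle the midpoint are affected by $\Psi$. Hence
\begin{equation}\label{var}
\EN E_Q\,\xi_i(\Psi)\xi_i(\Psi)'=\Omega+O_p(T^{-1}).
\end{equation}
Put $\Omega_+=\Omega+\Omega_\chi$. By Assumption 4, $\Omega_+^{-1/2}$ is bounded.

\emph{Normality.} Let $\mathcal W^{**}$ be $\mathcal W^*$ computed with an independent set of signs $\omega_i'$. We claim that, given $Q$ and in probability, $\Omega_+^{-1/2}\mathcal W$ and $(\Omega_+^{-1/2}\mathcal W^*,\Omega_+^{-1/2}\mathcal W^{**})$ are each asymptotically standard normal. Passing to subsequences, we may treat $Q$ as fixed.

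Put $\mathbf V_i=[V_i,\omega_iV_i,\omega_i'V_i]$. A unit linear combination of either vector has variance tending to one, by \eqref{var}. It equals $\sum_jm_j$, where
\[
m_j=N^{-1/2}l_j+T^{-1/2}\beta(\mathbf X_j,\mathbf V_j),\qquad \mathbf X_j=N^{-1/2}\sum_{i<j}\mathbf V_i .
\]
Here $l_j$ is a centred function of unit $j$ with $\EN El_i^4\le c$, and $\beta$ is bilinear with norm at most $c$ relative to $\|\cdot\|_T$. The $m_j$ are martingale differences. By the martingale central limit theorem (Hall and Heyde, 1980, Corollary 3.1), it suffices that $\sum_jEm_j^4\to0$ and that the sum of the conditional variances has variance tending to zero.

Lemma \ref{mom}(a) gives $\sum_jEm_j^4\le c(N^{-1}+NT^{-4})\to0$. The conditional variance of $m_j$ is
\[
N^{-1}El_j^2+2\lambda_j(\mathbf X_j)+\beta_j(\mathbf X_j,\mathbf X_j).
\]
By Lemma \ref{mom}(a), $\lambda_j$ is linear with norm at most $c(El_j^2)^{1/2}N^{-1/2}T^{-1}$, and $\beta_j$ is bilinear and positive semidefinite with norm at most $cT^{-2}$. The standard deviations of the $\lambda_j(\mathbf X_j)$ therefore sum to at most $c(N/T^3)^{1/2}$.

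The diagonal part of $\beta_j(\mathbf X_j,\mathbf X_j)$ has variance at most $cN^{-1}T^{-4}$. For $i\neq i'$, positive semidefiniteness gives
\[
E[\beta_j(\mathbf V_i,\mathbf V_{i'})^2\mid\mathbf V_i]\le cT^{-1}\|\beta_j(\mathbf V_i,\cdot)\|^2\le cT^{-3}\beta_j(\mathbf V_i,\mathbf V_i).
\]
So the off-diagonal part has variance at most $cT^{-3}E\beta_j(\mathbf X_j,\mathbf X_j)$. Now $\sum_jE\beta_j(\mathbf X_j,\mathbf X_j)$ is at most the total variance, which is bounded. By the Cauchy--Schwarz inequality, the standard deviations of the $\beta_j(\mathbf X_j,\mathbf X_j)$ sum to at most $c(N/T^3)^{1/2}$. This tends to zero, which proves the claim.

\emph{Conclusion.} We use Hoeffding's (1952) device. Let $g$ be bounded and continuous, and let $\mathcal Z$ be standard normal. The squared difference between $E^*g(\Omega_+^{-1/2}\mathcal W^*)$ and $Eg(\mathcal Z)$ has $E_Q$-expectation
\[
E_Q\big[\{g(\Omega_+^{-1/2}\mathcal W^*)-Eg(\mathcal Z)\}\{g(\Omega_+^{-1/2}\mathcal W^{**})-Eg(\mathcal Z)\}\big]\to_p0 .
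\]
A remainder that is $o_p(1)$ is also small under $\PP^*$, and given $Q$, in probability. Weak convergence to a nondegenerate normal law is uniform over convex sets (Ranga Rao, 1962), and $\mathcal C$ is invariant under invertible affine maps. By Proposition \ref{exp}, both laws in Theorem \ref{main} are thus within $o_p(1)$, uniformly over $\mathcal C$, of
\begin{equation}\label{normal}
\mathcal N\big(H^{-1}(\sqrt{N/T}\,b_1+\sqrt{T/N}\,b_2),\ H^{-1}\Omega_+H^{-1}\big).
\end{equation}
This proves the first assertion. It also shows that $\sqrt{NT}c_p^*$ differs from the corresponding quantile of \eqref{normal} by $o_p(1)$ standard deviations. The coverage statement of Section 4 follows.

For the second assertion, note that $H$ and $b_2$ are Lipschitz functions of $\ip QQ$. The entries of $b_1$ and $\Omega$ are finite sums of such functions multiplied by forms $T^{-1}\sum c_{ts}\check q_t\check q_s'$ covered by \eqref{qform}. So all four are within $O_p(T^{-1/2})$ of nonrandom quantities. The mean in \eqref{normal} is then nonrandom up to $O_p(\sqrt N/T+N^{-1/2})$. If $N/T^2\to0$, \eqref{normal} is within $o_p(1)$ of a nonrandom law, and we integrate over $Q$.\qed

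\medskip
When $\vartheta=1$, the weights in Assumption 1(c) are used only in the last claim of Lemma \ref{mom}(c) and in \eqref{var}. With a fixed summable bound and no weights, both errors are $o_p(1)$ by dominated convergence. This suffices when $N/T$ is bounded, as stated in Remark 1.

\subsection{Proof of Corollary \ref{cor}}
Put $\gamma_i^+=\Gamma_ie_1$ and $g_t=\sum_{j\ge0}\phi_1^jf_{t-j}$, where $\phi_1=\alpha_0+\beta_0'\theta_0$. The common component of $y_{it}$ is $\gamma_i^{+\prime}g_t$. Assumption 3 is unaffected by a fixed invertible transformation of $d_{it}$.

In cases (i) and (ii), transform $d_{it}$ to $(z_{it}-\phi y_{i,t-1},z_{i,t-1})$ and take $q_t=(f_t,f_{t-1},g_{t-2})$. Then
\[
C_i=\begin{pmatrix}\Gamma_i&0\\0&\Gamma_i\\0&\gamma_i^+\phi'\end{pmatrix},
\]
and the loading of the regression error is $(\gamma_i,0,0)$. Since $\rk\bar\Gamma=R$, we have $\RR^K\times\{0\}\subset\mathcal H$, and $(\gamma_i,0,0)$ lies in the image of this subspace under $\bar C$.

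In case (i), $\bar C$ and its limit have full column rank, so Assumption 3 holds. In case (ii), $\bar C$ for large $N$ and its limit both have rank $2R+1$, which gives the gap. Moreover $\col\bar C=\RR^{2R}\times\mathrm{span}(\bar\gamma^+)$. A kernel vector $(x_1,x_2)$ has $\phi'x_2=0$, and so lies in $\mathcal H$.

In case (iii), transform to $(z_{it}-\phi y_{i,t-1},y_{i,t-1})$ and take $q_t=(f_t,g_{t-1})$. Then $C_i=\mathrm{diag}(\Gamma_i,\gamma_i^+)$, the rank is $R+1$, and $\ker\bar C\subset\RR^K\times\{0\}\subset\mathcal H$.

Geometric filters preserve the cumulant conditions, and $u_{it}$ is independent of $\varepsilon_{it}$. Suppose a linear combination of the entries of $q_t$, or of $v_{it}$, vanished. Its transfer function would vanish on an arc, hence identically, since it is rational. Its first Taylor coefficients then show that the combination is zero. So $\Sigma_q$ and $\bar\Sigma$ are nonsingular. Finally, $\sum_tu_{jt}\varepsilon_{jt}$ is uncorrelated with every linear function of $V_j$. Hence $\Omega\succeq E[\varepsilon_{it}^2]\,S'\bar\Sigma S$. Assumptions 1--4 and 5(b) hold.\qed

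\subsection{Proof of Theorem \ref{imp}}

\emph{Part (a).} Let $f_t,\varepsilon_{it},\zeta_{it}$ be independent standard normal variables, put $\nu_{it}=\zeta_{it}+\zeta_{i,t-1}$, and let
\[
x_{it}=f_t+\nu_{it},\qquad y_{it}=\tfrac12y_{i,t-1}+x_{it}+(\lambda_i-1)f_t+\varepsilon_{it}.
\]
Then $\Gamma_i=(\lambda_i,1)$ and $y_{it}=\lambda_ig_t+r_{it}$, where $g_t=g_{t-1}/2+f_t$ and $r_{it}=r_{i,t-1}/2+\nu_{it}+\varepsilon_{it}$. Take $q_t=(f_t,f_{t-1},g_{t-2})$ and $d_{it}=(y_{it},y_{i,t-1},x_{it},x_{i,t-1})$.

Call $(\lambda_i)$ a \emph{baseline} if $\lambda_i=(-1)^i$ for large $i$ and $\sum_{i\le N}\lambda_i=0$ for large even $N$. From now on $N=T$ is even.

\emph{The limit at a baseline.} Here $Q\bar C$ has columns $0,0,(f_t),(f_{t-1})$, and Assumptions 1, 2, 3(a), 3(b) and 4 hold. So \eqref{e1} applies, and its $\chi$ term is $o_p(1)$. We have $h_i=(\lambda_i-1)e_3$ and $G_iS=\lambda_i[\tilde g,0]$. Here $\tilde g$ is the residual of $(g_{t-1})$ on $(f_t)$ and $(f_{t-1})$, and $\|\tilde g\|_T^2\to_p1/3$.

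Since $\sum_i\lambda_i=0$, we get $\EN\lambda_i\tilde h_i=(\EN\lambda_i^2)(I-\Upsilon\bar\Sigma)e_3$. The variable $v_{jt}'(I-\Upsilon\bar\Sigma)e_3$ is the population residual of $\nu_{jt}$ on $(r_{jt},r_{j,t-1})$. Write it as
\[
\tilde\nu_{jt}=\nu_{jt}-c_0(\nu_{jt}+\varepsilon_{jt})-c_1r_{j,t-1}.
\]
We have $c_1\ne0$. Otherwise $c_0=2/3$, and $\tilde\nu_{jt}$ would have covariance $1/3$ with $r_{j,t-1}$. Thus
\begin{equation}\label{xiex}
\xi_j=T^{-1/2}\sum_tu_{jt}\varepsilon_{jt}+e_1T^{-1/2}\sum_t\tilde g_t\{\lambda_j\varepsilon_{jt}-(\EN\lambda_i^2)\tilde\nu_{jt}\}.
\end{equation}
By \eqref{qform}, $b_1,b_2,H$ and $\Omega$ converge in probability, to limits that are the same for all baselines. So $\sqrt{NT}(\hat\delta-\delta_0)\to_d\mathcal N(\mu,\mathcal V)$, with $\mathcal V$ nonsingular.

\emph{A contiguous alternative.} Fix $N_0$ and add $1/N$ to $\lambda_i$ for $N_0<i\le N$. For the observations at $t=0,\dots,T$, this is the same as adding $g_0/N$ to $\varepsilon_{i0}$ and $f_t/N$ to $\varepsilon_{it}$ for $t\ge1$. The log likelihood ratio of that shift is
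\[
\frac1N\sum_{N_0<i\le N}\Big(g_0\varepsilon_{i0}+\sum_{t=1}^Tf_t\varepsilon_{it}\Big)-\frac{N-N_0}{2N^2}\Big(g_0^2+\sum_{t=1}^Tf_t^2\Big)\to_d\mathcal N(-\tfrac12,1).
\]
Given $Q$, the $j$th bracket in the first sum has covariance $f_t$ with $\varepsilon_{jt}$ and $g_{t-1}$ with $r_{j,t-1}$. It is uncorrelated with $\nu_{jt}$ and with $u_{jt}\varepsilon_{jt}$. Since $\tilde g$ is orthogonal to $(f_t)$, \eqref{xiex} shows that the covariance of $N^{-1/2}\sum_j\xi_j$ with the log likelihood ratio tends to $c_1e_1/3$. The two are jointly asymptotically normal, by Lyapunov's theorem.

By Le Cam's first and third lemmas (van der Vaart, 1998, Examples 6.5 and 6.7), the alternative is contiguous to the baseline, and under it
\[
\sqrt{NT}(\hat\delta-\delta_0)\to_d\mathcal N\big(\mu+(\operatorname{plim}H)^{-1}c_1e_1/3,\ \mathcal V\big).
\]
Let $2\epsilon>0$ be the Kolmogorov distance between the two limits. It does not depend on the baseline or on $N_0$. If the procedure is consistent at the baseline, then by contiguity it converges to $\mathcal N(\mu,\mathcal V)$ under the alternative too. Its error there exceeds $\epsilon$ with probability tending to one.

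\emph{A single sequence.} If the procedure fails at some baseline, we are done. Otherwise we build $(\lambda_i)$ in stages, starting from $N_0=0$.

Suppose $N_0$ is even and $\lambda_1,\dots,\lambda_{N_0}$ have been fixed, with sum $\varsigma\in[0,1]$. Continue with $\lambda_{N_0+1}=-1-\varsigma$ and with $\lambda_i=(-1)^i$ afterwards. This is a baseline. Choose an even $N_1>N_0$ so large that, at the alternative with $N=N_1$, the error exceeds $\epsilon$ with probability at least $1/2$. Fix the perturbed values $\lambda_{N_0+1},\dots,\lambda_{N_1}$. The new sum is $(N_1-N_0)/N_1\in[0,1]$, so the step can be repeated.

The resulting sequence is bounded and has bounded partial sums. Hence $\bar\Gamma\to(0,1)$, which has rank $R=1$. At infinitely many $N$ the error exceeds $\epsilon$ with probability at least $1/2$.

\medskip
\emph{Part (b).} Let $d_{it}=(y_{it},x_{it},1)$, $w_{it}=x_{it}$ and $q_t=(f_t,1)$, with $f_t$ i.i.d.\ $\mathcal N(0,I_2)$. Let
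\[
(y_{it},x_{it})'=f_t+\mu_i+(v_{it,1},v_{it,2})',
\]
where $(v_{it,1})$ and $(v_{it,2})$ are jointly Gaussian, and each is a standard white noise. Put $\tau=T^{-2}$. In model 0 the two noises are independent and $\delta_0=0$. In model 1, $E[v_{it,1}v_{is,2}]=\tau\mathbf 1\{|t-s|<T\}$ and $\delta_0=\tau$. This is a valid covariance function, because $(2T-1)\tau<1$. If $\EN\|\mu_i\|^4\le c$, both models satisfy Assumptions 1--4 with a fixed $\Delta$, and $r=m=3$.

The estimator depends only on $Q$ and the time-demeaned $V_i$, whose joint law is the same in both models. We have $MD_i=M(V_i-\bar V)$, and the $V_i-\bar V$ are independent of $M$. So in model 0, given $Q$, the statistic $\sqrt{(N-1)(T-3)}\,\hat\delta$ has Student's law with $(N-1)(T-3)$ degrees of freedom. Hence $\sqrt{NT}\hat\delta$ has one law, tending to $\mathcal N(0,1)$, in both models and for all $Q$ and $(\mu_i)$. The two laws of $\sqrt{NT}(\hat\delta-\delta_0)$ differ by the shift $\sqrt{N/T^3}$. Along a subsequence their Kolmogorov distance exceeds some $2\epsilon>0$.

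Now draw the $\mu_i$ independently from a centred bivariate normal law with unit variances. Let their covariance be $\tau$ in model 0 and zero in model 1. The data then have exactly the same law in both models. So, for one of the two models, the error of the procedure exceeds $\epsilon$ with probability at least $1/2$. Since $\PP(\EN\|\mu_i\|^4\le c)\to1$ for large $c$, some nonrandom $(\mu_i)$ with this bound makes that probability at least $1/3$. Choose this model and these values at each $(N,T)$ in the subsequence.\qed

\begin{thebibliography}{99}\small
\bibitem{} Brillinger, D.~R. (1981). \emph{Time Series: Data Analysis and Theory}. Holden-Day.
\bibitem{} De Vos, I. and G. Everaert (2021). Bias-corrected common correlated effects pooled estimation in dynamic panels. \emph{Journal of Business \& Economic Statistics} 39, 294--306.
\bibitem{} De Vos, I. and O. Stauskas (2024). Cross-section bootstrap for CCE regressions. \emph{Journal of Econometrics} 240, 105648.
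\bibitem{} Dhaene, G. and K. Jochmans (2015). Split-panel jackknife estimation of fixed-effect models. \emph{Review of Economic Studies} 82, 991--1030.
\bibitem{} Gon\c{c}alves, S. and M. Kaffo (2015). Bootstrap inference for linear dynamic panel data models with individual fixed effects. \emph{Journal of Econometrics} 186, 407--426.
\bibitem{} Gong, Z. and M.~S. Kim (2026). Bootstrap inference for interactive fixed effects models under heteroskedasticity and serial dependence. arXiv:2612.35935.
\bibitem{} Hall, P. and C.~C. Heyde (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press.
\bibitem{} Higgins, A. (2026). Jackknife inference for fixed effects models. arXiv:2602.21903.
\bibitem{} Higgins, A. and K. Jochmans (2025). Inference in dynamic models for panel data using the moving block bootstrap. arXiv:2502.08311.
\bibitem{} Hoeffding, W. (1952). The large-sample power of tests based on permutations of observations. \emph{Annals of Mathematical Statistics} 23, 169--192.
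\bibitem{} Hu, F. and J.~D. Kalbfleisch (2000). The estimating function bootstrap. \emph{Canadian Journal of Statistics} 28, 449--481.
\bibitem{} Juodis, A. (2022). A regularization approach to common correlated effects estimation. \emph{Journal of Applied Econometrics} 37, 788--810.
\bibitem{} Juodis, A., H. Karabiyik and J. Westerlund (2021). On the robustness of the pooled CCE estimator. \emph{Journal of Econometrics} 220, 325--348.
\bibitem{} Juodis, A., O. Stauskas and S. Tromp (2026). Bootstrap inference for dynamic panel data models with common correlated effects. arXiv preprint, September 2026.
\bibitem{} Karabiyik, H., S. Reese and J. Westerlund (2017). On the role of the rank condition in CCE estimation of factor-augmented panel regressions. \emph{Journal of Econometrics} 197, 60--64.
\bibitem{} Leeb, H. and B.~M. P\"otscher (2006). Can one estimate the conditional distribution of post-model-selection estimators? \emph{Annals of Statistics} 34, 2554--2591.
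\bibitem{} Pesaran, M.~H. (2006). Estimation and inference in large heterogeneous panels with a multifactor error structure. \emph{Econometrica} 74, 967--1012.
\bibitem{} Ranga Rao, R. (1962). Relations between weak and uniform convergence of measures with applications. \emph{Annals of Mathematical Statistics} 33, 659--680.
\bibitem{} van der Vaart, A.~W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.
\end{thebibliography}

\end{document}
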